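\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\mc}{\mathcal}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\Hom}{Hom}
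\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title{Projectively Simple Rings with a Fat Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein, Rogalski and Zhang identified the strongly noetherian
projectively simple algebras that are generated in degree $1$ and have a
point module: in large degree they are twisted homogeneous coordinate rings.
We remove the hypothesis on generators, assume the strong noetherian property
on one side only, and replace the point module by any infinite-dimensional
finitely generated graded module with bounded Hilbert function. The algebras
that occur are, in large degree and up to passing to a corner, right ideals in
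twisted rings of Azumaya algebras on smooth projective varieties with a wild
automorphism. We determine exactly which right ideals occur, and deduce that
the GK-dimension is an integer. For algebras that are only right noetherian
we prove the analogous statement for sheaves on a Zariski--Riemann space. The
base field is algebraically closed of any characteristic.
\end{abstract}

\subjclass[2020]{16W50, 14A22, 16S38, 16H05, 14J50}
\keywords{Graded ring, projectively simple ring, strongly noetherian algebra,
fat point, Azumaya algebra, idealizer, wild automorphism}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field. An infinite-dimensional, locally
finite graded $k$-algebra $A=\bigoplus_{n\geq0}A_n$ is \emph{projectively
simple} if all of its proper graded factor rings are finite-dimensional. What
do such algebras look like? The main theorem of Reichstein, Rogalski and Zhang
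\cite[Theorem 0.4]{RRZ} answers this under three hypotheses:

\smallskip
(i) $A$ is strongly noetherian, that is, $A\otimes_kS$ is noetherian for every
commutative noetherian $k$-algebra $S$;

(ii) $A$ is generated in degree $1$;

(iii) $A$ has a point module.

\smallskip\noindent
The conclusion is that $A$ agrees in large degree with a twisted homogeneous
coordinate ring $B(X,\cL,\sigma)$ in the sense of \cite{AV}. Here $X$ is smooth
and projective, and $\sigma$ is \emph{wild}: the only closed subsets $Y$ with
$\sigma(Y)=Y$ are $\emptyset$ and $X$. In \cite[\S2]{RRZ} they ask which rings
appear when the hypotheses are relaxed, and how restrictive (iii) is.

In this paper we drop (ii), impose (i) on the right only, and weaken (iii) to
the existence of a \emph{fat point}. By this we mean any finitely generated
graded right module $M$ such that $\dim_kM=\infty$ and $\dim_kM_n$ is bounded.
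(The usual definition is more restrictive.) The conclusion of \cite{RRZ} then
fails, in ways illustrated in \S\ref{sec5}, and the class of model rings has to
be enlarged.

Let $X$ be a smooth projective variety, possibly disconnected, with an
automorphism $\sigma$. Let $\cA$ be an Azumaya algebra of constant rank $e^2$ on
$X$, and let $\cL$ be an $\cO_X$-central invertible
$(\cA,\sigma^*\cA)$-bimodule. Put $\cL^0=\cA$ and
$\cL^{n+1}=\cL\otimes_{\sigma^*\cA}\sigma^*\cL^n$. The \emph{twisted ring} of
these data is
\[
B=B(X,\cA,\cL,\sigma)=\bigoplus_{n\geq0}\HB^0(X,\cL^n).
\]
We call $\cL$ \emph{$\sigma$-ample} if the line bundle $\det\cL$ is
$\sigma$-ample. When $\cA=\cO_X$ these are the usual notions. We say that a
closed set $Z\subset X$ is \emph{$\sigma$-transient} if for each $x\in X$ there
are only finitely many $n\geq0$ with $\sigma^n(x)\in Z$. If $k$ has
characteristic zero and $\sigma$ is wild, this only says that $Z$ is nowhere
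dense (Remark~\ref{rem:dml}).

\begin{theorem}[Proposition~\ref{prop:converse}, Theorem~\ref{thm:structure}]
\label{thm:main}
For a locally finite graded $k$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is projectively simple and strongly right noetherian, and has a fat
point.
\item There are a twisted ring $B=B(X,\cA,\cL,\sigma)$ with $\sigma$ wild and
$\cL$ $\sigma$-ample, a nonzero idempotent $\eps\in B_0$, and a right ideal
$\cJ\subseteq\eps\cA$ with $Z=\Supp(\eps\cA/\cJ)$ $\sigma$-transient, such that
$A$ is a graded subalgebra of $\eps B\eps$ and
\[
A_n=\HB^0(X,\cJ\cL^n)\,\eps\qquad\text{for all }n\gg0.
\]
\end{enumerate}
Such an algebra is strongly noetherian on both sides if and only if the data
can be chosen so that, in addition, $\cJ$ is locally free and $Z$ is
$\sigma^{-1}$-transient.
\end{theorem}

The idempotent only accounts for irregularities in the grading. If $A$ has
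regular homogeneous elements in two consecutive degrees, for instance if $A$ is
a domain with $A_n\neq0$ for $n\gg0$, then we may take $\eps=1$. In that case a
tail $A_{\geq m}$ is a right ideal of $B$.

One motivation given in \cite{RRZ} is the question whether projectively simple
rings have integer GK-dimension. We obtain this for the whole class above.

\begin{corollary}[Corollary~\ref{cor:final}]
Let $A$ be as in Theorem~\ref{thm:main}. Then $\GKdim A$ is an integer. If $A$
is a domain with a point module, then $A_n=\HB^0(X,\cJ\cL^n)$ for $n\gg0$, where
$\cL$ is a line bundle and $\cJ$ is an ideal of $\cO_X$.
\end{corollary}

By \cite[Example 2.5]{RRZ}, a noetherian projectively simple ring with point
modules need not be strongly noetherian. The sheaf-theoretic part of
Theorem~\ref{thm:main} nevertheless holds for such rings, once $X$ is replaced
by a space of valuations.

\begin{theorem}[Proposition~\ref{prop:PI}, Theorem~\ref{thm:ZR}]
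Let $A$ be right noetherian and projectively simple, with graded quotient ring
$Q$. Then $A$ has a fat point if and only if $Q_0$ is finite over its centre
$K$. Suppose that this holds and that $Q_1$ contains a unit. Then the induced
automorphism $\sigma$ of the Zariski--Riemann space $\fX$ of $K/k$ is wild, and
\[
\cO_\fX A_n=\cJ\cL^n\qquad\text{for all }n\gg0,
\]
where $\cL$ is an invertible bimodule over an Azumaya algebra on $\fX$ and
$\cJ$ is a locally principal right ideal of that algebra.
\end{theorem}

Let us compare these results with earlier work. The theorem of \cite{RRZ} rests
on the canonical map of Rogalski and Zhang \cite{RZ}, which requires generation
in degree $1$. Chan \cite{Ch} constructed analogous maps from moduli stacks of
fat points and used them to give a criterion for a noncommutative surface to be
birationally PI. Without generation in degree $1$, classifications are known in
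low dimension: Artin and Stafford treat GK-dimension $2$ \cite{AS1,AS2}, and
Sierra \cite{Si2}, extending \cite{RS}, treats birationally commutative
surfaces. Our ideal $\cJ$ plays the role of the gap divisor of \cite{AS1}. For
$\cA=\cO_X$ and $\eps=1$, the rings in Theorem~\ref{thm:main}(b) are the
geometric idealizers of Rogalski \cite{Ro} and Sierra \cite{Si1}, who determined
their noetherian properties. Infinite blowups were used to study point modules
by Nevins and Sierra \cite{NS}. The main new assertion here is the implication
(a)$\Rightarrow$(b), in all dimensions and for all $e$.

We do not know whether a strongly noetherian projectively simple ring always
has a fat point, so we fall short of classifying all such rings.
Theorem~\ref{thm:main} does show that this hypothesis is necessary for its
conclusion. We also do not address which varieties carry wild automorphisms;
for that see \cite{RRZ,OZ}.

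The proof does not start from a moduli space. In \S\ref{sec1} an ultraproduct
of shifts of one fat point shows that $Q_0$ is PI, and bounds the size of all
fat points from below. After constructing the model rings in \S\ref{sec2}, we
use this bound in \S\ref{sec3} to show that the generic fat point remains simple
along every valuation. This produces $\cA$, $\cL$ and $\cJ$ on $\fX$. In
\S\ref{sec4} the strong noetherian property yields a projective model on which
$\sigma$ acts, and in \S\ref{sec5} we compare $A$ with $B$.

\section{Fat points and graded quotient rings}
\label{sec1}

In this section $A$ is right noetherian and projectively simple. It is
generated in degrees at most $g$ for some $g\geq1$. In particular, a finitely
generated graded module is finite-dimensional as soon as it vanishes in $g$
consecutive degrees above those of its generators. Also, $A$ has
subexponential growth \cite{SZ}.

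The ring $A$ is prime \cite[Lemma 1.3]{RRZ}. By the graded Goldie theorem
\cite{GS}, its regular homogeneous elements form a right Ore set, which contains
elements of positive degree, and the localization $Q$ is graded simple and
graded artinian. Thus $Q$ is a matrix ring, graded by some shifts
$d_1,\dots,d_r$, over a graded division ring $\Delta=\Delta_0[u^{\pm1}]$. We
shall mostly work under the assumption
\begin{equation}
Q_1\text{ contains a unit }t.\tag{$*$}
\end{equation}
Then $Q=Q_0[t^{\pm1}]$, and conjugation by $t$ permutes the simple factors of
$Q_0$ transitively. Writing $t=ac^{-1}$, we see that $A$ has regular elements in
two consecutive degrees, and hence in all large degrees.

\begin{lemma}
\label{lem:matrix}
There are a right noetherian projectively simple algebra $A'$ satisfying $(*)$
and an idempotent $\eps\in A'_0$ such that $A=\eps A'\eps$ and
$\GKdim A'=\GKdim A$. If $A$ has a fat point, or is strongly noetherian on a
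given side, then the same is true of $A'$.
\end{lemma}

\begin{proof}
Choose a regular element $c\in A_\ell$ with $\ell>0$. Let $A'_n$, for $n\geq0$,
be the space of matrices $(a_{ij})_{0\leq i,j<\ell}$ with $a_{ij}\in A_{n+i-j}$,
and let $\eps$ be the first diagonal matrix unit. The matrix with entries $1$ in
the positions $(i,i+1)$, entry $c$ in position $(\ell-1,0)$, and zeros elsewhere
is regular of degree $1$.

The ring $A'$ contains $A$ as scalar matrices, and as a module on either side
it is a finite direct sum of tails of $A$. This gives the statements on
noetherian properties and growth. If a graded ideal of $A'$ contains a
homogeneous matrix with an entry $a\neq0$, then it contains the nonzero ideal
$A_{\geq\ell}aA_{\geq\ell}$ in every position. So $A'$ is projectively simple.
Finally, row vectors over a fat point of $A$ form a fat point of $A'$.
\end{proof}

\begin{proposition}
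\label{prop:PI}
The algebra $A$ has a fat point if and only if $Q_0$ is finite over its centre.
More precisely, if $M$ is a fat point and $b=\limsup_n\dim M_n$, then there are
a field $k^*\supseteq k$ and a nonzero graded right $Q\otimes k^*$-module $W$
with $\dim_{k^*}W_n\leq b$ for all $n$.
\end{proposition}

\begin{proof}
Every tail of $M$ is finitely generated and infinite-dimensional, hence
faithful. For each pair $\alpha=(c,n)$, with $c$ regular homogeneous and
$n\geq0$, choose a homogeneous $m_\alpha\in M_{\geq n}$ with $m_\alpha c\neq0$.
By the Ore condition the sets $\{(c',n'):c'\in cA,\ n'\geq n\}$ have the finite
intersection property. Choose an ultrafilter $\mc U$ containing them, and put
\[
k^*=\prod\nolimits_{\mc U}k,\qquad
V_j=\prod\nolimits_{\mc U}M_{j+\deg m_\alpha}\quad(j\in\mathbb Z).
\]
Then $V=\bigoplus V_j$ is a graded $A\otimes k^*$-module with
$\dim_{k^*}V_j\leq b$. No regular homogeneous element of $A$ kills
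$(m_\alpha)\in V_0$. So the quotient $\overline V$ of $V$ by its torsion
submodule for the Ore set is nonzero, and it embeds in
$W=\overline V\otimes_AQ$. The space $W_n$ is the directed union of the
subspaces $\overline V_{n+\deg c}\,c^{-1}$, and therefore has dimension at most
$b$.

Some simple factor of $Q_0$ acts faithfully on some $W_n$. Hence $\Delta_0$ is
PI, and $Q_0$ is finite over its centre by Kaplansky's theorem.

Conversely, suppose that $Q_0$ is finite over its centre. Choose a field factor
of the centre, and a valuation ring $(\cO,\mathfrak m)$ of this field that
contains $k$ and has residue field $k$. The $\cO$-modules $\cO A_n\subset Q_n$
are free of bounded rank, and infinitely many are nonzero. So
$\cO A/\mathfrak mA$ is a cyclic fat point.
\end{proof}

From now on assume that $A$ has a fat point and satisfies $(*)$. The simple
factors of $Q_0$ are central simple algebras of a common degree $e$. The
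construction above bounds every fat point from below.

\begin{lemma}
\label{lem:lower}
Let $M$ be a fat point.
\begin{enumerate}
\item There are arbitrarily long runs of arbitrarily large consecutive integers
$n$ with $\dim M_n\geq e$.
\end{enumerate}
Suppose in addition that $\dim M_n=e$ for all $n\gg0$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $c\in A$ is regular and homogeneous, then $M_ic=M_{i+\deg c}$ for
infinitely many $i>0$.
\item For every sufficiently large $i$, the map $A_{j-i}\to\Hom_k(M_i,M_j)$ is
surjective for all $j\gg i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the notation of the last proof. By $(*)$, the number $w=\dim W_n$ is
independent of $n$, and $w\geq e$ by the Amitsur--Levitzki theorem. Some
$\overline V_j$ has dimension $w$. Regular elements act injectively on
$\overline V$ and exist in all large degrees, so $\dim\overline V_n=w$ for
$n\gg0$. Thus $\dim V_n\geq e$ for $n\gg0$, and (a) follows from {\L}o\'s's
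theorem. If $b=e$, then $V_n=\overline V_n$ for $n\gg0$, and $c$ acts bijectively
in these degrees. This gives (b).

For (c), let $N\subseteq M$ be an infinite-dimensional graded submodule. By (a)
applied to $N$, the module $M/N$ vanishes on long runs of large degrees, and so
it is finite-dimensional. Thus $M$ defines a simple object $\mc M$ of $\qgr A$,
the category of finitely generated graded modules modulo finite-dimensional
ones. Any $e^2+1$ endomorphisms of $\mc M$ have a nontrivial linear combination
that kills $M_n$ for some large $n$, and hence kills a tail. So
$\operatorname{End}(\mc M)$ is a finite-dimensional division algebra, and equals
$k$.

Take $i$ so large that $M_i$ has dimension $e$ and meets the largest
finite-dimensional submodule of $M$ in zero. Let $m_1,\dots,m_e$ be a basis of
$M_i$. If $(m_1,\dots,m_e)A$ defined a proper subobject of $\mc M^{\oplus e}$,
it would be killed by a nonzero morphism $\mc M^{\oplus e}\to\mc M$. This
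morphism is given by scalars $\lambda_a$, so $\sum\lambda_am_a\neq0$ would
generate a finite-dimensional module. That is impossible. Hence
$(m_1,\dots,m_e)A$ contains a tail of $M^{\oplus e}$, which is (c).
\end{proof}

\section{Twisted rings of Azumaya algebras}
\label{sec2}

It is convenient to regard all bimodules as subsheaves of one graded ring. Let
$Q=Q_0[t^{\pm1}]$ be graded simple, with $Q_0$ a product of central simple
algebras of degree $e$. Let $K$ be the centre of $Q_0$, and define an
automorphism $\tau$ of $K$ by $tf=\tau(f)t$. We work on a normal variety with
ring of rational functions $K$, or on the space $\fX$ of \S\ref{sec3}, and we
assume that it has an automorphism $\sigma$ with $\sigma^*=\tau$. Thus
$\cO_xq=q\cO_{\sigma^nx}$ for $q\in Q_n$.

A \emph{lattice of degree $n$} is a locally finitely generated left
$\cO$-submodule of $Q_n$ that spans $Q_n$ over $K$. If $\cF$ has degree $n$, we
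define products by $(\cF\cG)_x=\cF_x\cG_{\sigma^nx}$. The \emph{left} and
\emph{right orders} of a lattice are its stabilizers in $Q_0$. A lattice is
\emph{invertible} if it is locally of the form $q\cA$, with $q$ a homogeneous
unit and $\cA$ an Azumaya order. Its right order is then $\cA$, its left order
is $q\cA q^{-1}$, and its inverse is $\cA q^{-1}$. Data $(X,\cA,\cL,\sigma)$ with
$\sigma$ wild fit into this setting, with $Q_n$ the space of rational sections
of $\cL^n$. We write $[\cF]$ for the numerical class of $\det\cF$.

\begin{lemma}
\label{lem:lattice}
\begin{enumerate}
\item A locally free lattice that is stable under left (right) multiplication
by an Azumaya order is invertible, and that order is its left (right) order.
\item Let $\cF,\cG$ be invertible, with $\cF$ of degree $n$, and suppose that the
right order of $\cF$ is the left order of $\cG$. Then $\cF\cG$ is invertible and
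$[\cF\cG]=[\cF]+\sigma^{n*}[\cG]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A module over an Azumaya algebra is projective if it is projective over the
centre. Over a local ring such modules are determined by their rank. So the
lattice is locally free of rank one over the order.

(b) Let $\cA$ be the common order. Locally $\cG=\cA q_0t^m$ and
$\cF\cG=\cF q_0t^m$, with $q_0\in Q_0$. Multiplication by $q_0$ on $Q_0$ has
determinant $\Nrd(q_0)^e$. Hence
$\det(\cF\cG)\cong\det\cF\otimes\sigma^{n*}(\det\cG\otimes(\det\cA)^{-1})$.
Finally $[\cA]=0$, since the reduced trace makes $\cA$ self-dual.
\end{proof}

For the rest of this section fix $(X,\cA,\cL,\sigma)$ with $\sigma$ wild and
$\cL$ $\sigma$-ample. Put $d=\dim X$, $\rho=e^2$ and
$L_n=[\cL^n]=\sum_{i<n}\sigma^{i*}[\cL]$. By Keeler's criterion
\cite[Theorem 1.3]{Ke}, $\sigma$-ampleness means that $\sigma^*$ is
quasi-unipotent on the space $N^1(X)$ of numerical divisor classes and that some
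$L_m$ is ample.

Fix a very ample $H$ such that $\cA\otimes H$ is globally generated, and put
$G_n=H+\sigma^{n*}H$. For a sequence of classes, $E_n=O(G_n)$ will mean that
$cG_n\pm E_n$ are nef for some constant $c$. We shall use Markov's inequality:
a real polynomial $p$ of degree at most $\delta$ satisfies
$|p'|\leq(2\delta^2/n)\max_{[0,n]}|p|$ on $[0,n]$.

\begin{lemma}
\label{lem:dominate}
There is $c>0$ such that $L_n-cnG_n$ is nef for all $n\gg0$.
\end{lemma}

\begin{proof}
Choose $r$ with $L_r$ ample and $\sigma^{r*}$ unipotent. For a curve $C$, the
function $p(j)=\sigma^{rj*}L_r\cdot C$ is a polynomial of bounded degree that is
positive on the integers. By Markov's inequality,
$\sum_{j<s}p(j)\geq c's(p(0)+p(s))$ for $s\geq s_0$, where $c'>0$ and $s_0$ do
not depend on $C$. This proves the claim for $n=rs$. For $0\leq a<r$, both
$L_{rs+a}-L_{rs}$ and $G_{rs+a}$ are $O(G_{rs})$, and the general case follows.
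\end{proof}

The next lemma replaces Kodaira vanishing in positive characteristic. Its proof
is the regularity argument of Keeler, Hara and Schwede, as presented in
\cite[\S4]{Mu}.

\begin{lemma}
\label{lem:gg}
If $\cW$ is an ample vector bundle of rank $\rho$ on $X$, then
$\omega_X\otimes\cW\otimes\det\cW\otimes H^{d}$ is globally generated.
\end{lemma}

\begin{proof}
Let $\pi\colon P=\mathbb P(\cW)\to X$. The sheaf in question is
$\pi_*(\omega_P(\rho+1))\otimes H^d$, and $\cO_P(\rho+1)\otimes\pi^*H^{d-i}$ is
ample for $i\leq d$. In characteristic zero the sheaf is therefore $0$-regular,
by Kodaira vanishing.

In characteristic $p$, let $F$ be the $q$-power Frobenius. The trace
$F_*\omega_P\to\omega_P$ splits locally over $X$, because smooth affine varieties
and projective spaces are Frobenius split. So our sheaf is a quotient of
$F_*\pi_*(\omega_P(q(\rho+1)))\otimes H^d$. The latter is $0$-regular for $q\gg0$,
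by Serre vanishing on $P$.
\end{proof}

\begin{proposition}
\label{prop:ample}
Let $B=B(X,\cA,\cL,\sigma)$, and let $S$ be a commutative noetherian
$k$-algebra. The following statements and their left-hand versions hold.
\begin{enumerate}
\item If $\cF$ is a coherent right $\cA_S$-module on $X_S$, then for $n\gg0$ the
sheaf $\cF\otimes_\cA\cL^n$ is globally generated and has no higher cohomology.
\item $B_S=B\otimes S$ is right noetherian. There is an equivalence
$N\mapsto\widetilde N$ from $\qgr B_S$ to the category of coherent right
$\cA_S$-modules, and $N_n=\HB^0(\widetilde N\otimes_\cA\cL^n)$ for $n\gg0$.
\item $\GKdim B$ is an integer.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $\cV=\cL^n$. Then $\cV\otimes\cV^*\cong\cA\otimes\sigma^{n*}\cA$ as
vector bundles, so $\cV\otimes\cV^*\otimes G_n$ is globally generated. Its
$\rho$th tensor power maps onto
$\Sym^\rho\cV\otimes(\det\cV)^{-1}\otimes G_n^\rho$. Hence the
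$\mathbb Q$-twist of $\cV$ by $G_n-L_n/\rho$ is nef. Approximating $L_n/\rho$
within bounded distance by an integral class, we find a twist $\cW$ of $\cV$ by
a line bundle such that $\cW$ is ample and $[\cW]=O(G_n)$. By
Lemma~\ref{lem:gg} we can then write
\[
\cL^n\cong\cW_n\otimes M_n,\qquad[\cW_n]=O(G_n),\qquad
M_n\equiv L_n/\rho+O(G_n),
\]
with $\cW_n$ globally generated and $M_n$ a line bundle.

The bundle $\cW_n$ is generated by $\rho+d$ sections, so it is the pullback of
the universal quotient on a Grassmannian that does not depend on $n$. Resolve
that quotient by sums of line bundles and pull back. We get a left resolution of
$\cW_n$ whose first $d+1$ terms are sums of powers $(\det\cW_n)^{b}$, with $|b|$
bounded independently of $n$.

Fujita's vanishing theorem \cite{Fu}, which holds in all characteristics, gives
$b_0$ such that a line bundle $E$ has no higher cohomology whenever $E-b_0H$ is
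nef. Combined with Lemma~\ref{lem:dominate}, it shows that for fixed $a$ and
$n\gg0$ the sheaves $\cL^n\otimes H^{-a}$ and $\cL^n\otimes\sigma^{n*}H^{-a}$ have
no higher cohomology. By regularity they are also globally generated for
$n\gg0$. Both properties persist over $S$. Now (a) and its left-hand version
follow by resolving $\cF$ by sums of modules $\cA_S\otimes H^{-a}$.

(b) By (a), the autoequivalence $\cF\mapsto\sigma_*(\cF\otimes_\cA\cL)$ is ample
in the sense of Artin and Zhang, and (b) is \cite[Theorem 4.5]{AZ1}.

(c) By Cramer's rule there are injections
$\cO_X^{\oplus\rho}\to\cW_n\to(\det\cW_n)^{\oplus\rho}$. Tensor them with $M_n$
and apply Riemann--Roch, Fujita vanishing and Lemma~\ref{lem:dominate}. We find
that for large $n$, $\dim B_n$ lies between positive constant multiples of the
intersection number $(L_n)^d$. This number is a quasi-polynomial in $n$.
\end{proof}

We can now prove the sufficiency statements in Theorem~\ref{thm:main}. The
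argument for the noetherian property is the usual one for idealizers; compare
\cite{Ro,Si1}.

\begin{proposition}
\label{prop:converse}
An algebra $A$ as in Theorem~\ref{thm:main}(b) is projectively simple and
strongly right noetherian, and has a fat point. If $\cJ$ is locally free and
$Z$ is $\sigma^{-1}$-transient, then $A$ is also strongly left noetherian.
\end{proposition}

\begin{proof}
First let $\eps=1$. A transient set is nowhere dense, so $\cJ$ is a lattice.
For large $m$, the tail $I=A_{\geq m}$ is a right ideal of $B$ with
$\widetilde I=\cJ$.

To see that $A_S$ is right noetherian, it suffices to show that each graded
right ideal $N\subseteq I_S$ is finitely generated. The sets $aI_S$ are right
ideals of $B_S$, so $NI=\sum a_jI_S$ for finitely many $a_j\in N$. Let $\cF$ be
the sheaf associated with $B_S/NI$. The image of an element of $N_n$ in $B_S/NI$
is killed by $I$. The corresponding section of $\cF\otimes_\cA\cL^n$ is therefore
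supported on $\sigma^{-n}(Z)\times\Spec S$. Since $Z$ is $\sigma$-transient, for
$n\gg0$ this set contains none of the finitely many associated points of $\cF$.
So $N_n=(NI)_n$ for $n\gg0$, and $N$ is finitely generated.

Next let $N$ be a nonzero graded ideal of $A$, and let $\cG\neq0$ be the right
ideal of $\cA$ associated with $NI$. From $INI\subseteq NI$ we get
\[
\cJ\cL^n\cG\subseteq\cG\cL^n\qquad(n\gg0).
\]
At the generic points this says that $K\cG$ contains $Q_0t^n(K\cG)t^{-n}$ for
all large $n$, and so $K\cG=Q_0$. Thus $Y=\Supp(\cA/\cG)$ is a proper closed
subset. Forward orbits of a wild automorphism are dense, so for each $x$ there
are large $n$ with $\sigma^nx\notin Y$. The displayed inclusion then gives
$\cJ_x\subseteq\cG_x$. Hence $N$ contains a tail of $A$.

For a closed point $x\notin Z$, the image of $A$ in
$\bigoplus_n\cL^n\otimes k(x)$ is a fat point.

If $\cJ$ is locally free, then it is invertible. Let $\cC$ be its left order and
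put $\cN=\cJ\cL\cJ^{-1}$. Then $\cJ$ is a left ideal of $\cC$ with
$\Supp(\cC/\cJ)=Z$, and $\cJ\cL^n=\cN^n\cJ$. Also $[\cN^n]=L_n+O(G_n)$ is ample
for $n\gg0$. So the left-hand version of the argument above applies.

For general $\eps$, put $\cJ'=\cJ\oplus(1-\eps)\cA$ and apply these results to
$A'=k+k\eps+\bigoplus_{n\geq m}\HB^0(\cJ'\cL^n)$. All the properties pass to
$\eps A'\eps=k\eps+A_{\geq m}$. Indeed, one-sided and two-sided ideals of a corner
are recovered from the ideals they generate, and a fat point $M$ gives the fat
point $M\eps$. They then pass to $A$. This ring is finite over
$k\eps+A_{\geq m}$, it acts on the tails $M_{\geq n}\eps A_{\geq m}$ of the module
just constructed, and none of its nonzero elements annihilates $A_{\geq m}$.
\end{proof}

\section{Lattices on the Zariski--Riemann space}
\label{sec3}

In this section $A$ is right noetherian and projectively simple, has a fat
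point, and satisfies $(*)$. Let $K$ be the centre of $Q_0$. Let $\fX$ be the
disjoint union, over the field factors of $K$, of the spaces of valuation rings
containing $k$. A basic open subset of a component consists of the valuation
rings that contain finitely many given elements. The space $\fX$ is
quasi-compact, and every nonempty closed subset contains a closed point, that is,
a valuation with residue field $k$. Every lattice on $\fX$ is locally free, and
two lattices with the same stalk at a point agree near that point.

The automorphism $\tau$ induces an automorphism $\sigma$ of $\fX$. Put
$\cR_n=\cO_\fX A_n$. Bringing a finite spanning set of $Q_0$ over $K$ to a common
denominator shows that $KA_n=Q_n$ for some $n$, and hence for all $n\gg0$. So
$\cR_n$ is a lattice for $n\gg0$.

\begin{lemma}
\label{lem:local}
Let $v\in\fX$ be a closed point.
\begin{enumerate}
\item For every sufficiently large $i$ and all $j\gg i$, the stalks
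$\cR_{i,v}$ and $\cR_{j-i,\sigma^iv}$ are invertible, the right order of the
first is the left order of the second, and their product is $\cR_{j,v}$.
\item The forward orbit of $v$ meets every dense open subset of $\fX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K'$ be an algebraic closure of the fraction field of $\cO_v$, and let
$(\cO',\mathfrak m')$ be a valuation ring of $K'$ dominating $\cO_v$. It has
residue field $k$ and is faithfully flat over $\cO_v$. Choose an idempotent
$\eta$ of rank one in $K'\otimes_KQ_0\cong M_e(K')$, and put
$V=\eta(K'\otimes_KQ)$. Each $V_n$ has dimension $e$, and right multiplication
identifies $K'\otimes_{K,\tau^i}Q_{j-i}$ with $\Hom_{K'}(V_i,V_j)$. Under this
identification $\cO'\otimes\cR_{j-i,\sigma^iv}$ is the $\cO'$-span of $A_{j-i}$,
which we denote by $R_{ij}$.

Let $\cV$ be the $A\otimes\cO'$-submodule of $V$ generated by a basis of $V_0$.
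For $n\gg0$ the $\cO'$-module $\cV_n$ is free of rank $e$. So
Lemma~\ref{lem:lower}(b,c) applies to $M=\cV/\mathfrak m'\cV$. By part (c) and
Nakayama's lemma there is $i_0$ such that
\[
R_{ij}=\Hom_{\cO'}(\cV_i,\cV_j)\qquad\text{for }i\geq i_0\text{ and }j\gg i.
\]
For large $j$ we have $A_j=\sum_{i_0\leq i<i_0+g}A_iA_{j-i}$. It follows that
$R_{0j}=U\otimes_{\cO'}\cV_j$ for all $j\gg0$. Here $U\subset V_0^*$ is the
$\cO'$-lattice spanned by the pullbacks of the $\cV_i^*$ under the elements of
$A_i$, for $i_0\leq i<i_0+g$; it does not depend on $j$. Thus for large $i$ and
$j\gg i$,
\[
R_{0i}=\Hom(U^*,\cV_i),\qquad R_{ij}=\Hom(\cV_i,\cV_j),\qquad
R_{0j}=\Hom(U^*,\cV_j).
\]
This is (a) after extension to $\cO'$. Formation of left and right orders
commutes with this extension, so (a) follows by faithful flatness and
Lemma~\ref{lem:lattice}(a).

For (b), let $f_1,\dots,f_s\in K$, and write $f_h=a_hc^{-1}$ with a common
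denominator. By Lemma~\ref{lem:lower}(b) there is a large $i$ with
$\cV_ic=\cV_{i+\deg c}$. Then $\cV_if_h\subseteq\cV_i$. Since $f_h$ acts on $V_i$
as the scalar $\tau^i(f_h)$, all the $f_h$ are regular at $\sigma^iv$.
\end{proof}

\begin{theorem}
\label{thm:ZR}
The automorphism $\sigma$ of $\fX$ is wild. There are an Azumaya order $\cA$ on
$\fX$, an invertible lattice $\cL$ of degree $1$ with left and right order $\cA$,
and an invertible right ideal $\cJ\subseteq\cA$ such that
\[
\cR_n=\cJ\cL^n\qquad\text{for all }n\gg0.
\]
The set $\Supp(\cA/\cJ)$ is $\sigma$-transient, and
$A_n\subseteq\HB^0(\fX,\cL^n)$ for all $n\geq0$.
\end{theorem}

\begin{proof}
Since $\sigma$ is transitive on components, a proper invariant closed set is
nowhere dense. It is then empty by Lemma~\ref{lem:local}(b).

Fix a closed point $v$ and a large $i$. By Lemma~\ref{lem:local}(a), there is a
neighbourhood of $v$ on which $\cR_i$ is invertible and $\cR_j=\cR_i\cR_{j-i}$
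for $g$ consecutive large values of $j$. Since $A_j=\sum_{a=1}^gA_{j-a}A_a$, this
equality holds on the same neighbourhood for all larger $j$. There the left
order of $\cR_i$ stabilizes $\cR_j$, so $\cR_j$ is invertible with the same left
order. By quasi-compactness, $\cR_n$ is invertible on all of $\fX$ for $n\gg0$,
and its left order $\cC$ is independent of $n$.

Now use Lemma~\ref{lem:local}(a) again. For large $i$ the right order of
$\cR_{i,v}$ is $\cC_{\sigma^iv}$. So there is a unit $q\in Q_i$ such that, on a
fixed neighbourhood of $v$, we have $\cR_i=q\cC$ and $\cR_j=q\cR_{j-i}$ for all
$j\gg0$. Apply this to $(v,i+1)$ and to $(\sigma v,i)$ and compare. We obtain a
unit $q_1\in Q_1$ such that $\cR_{n+1}=q_1\cR_n$ on a fixed neighbourhood of $v$,
for all $n\gg0$. By quasi-compactness, $\cN=\cR_{n+1}\cR_n^{-1}$ is independent
of $n$ for $n\gg0$. Both of its orders equal $\cC$.

Put $\cJ=\cN^{-n}\cR_n$ for $n\gg0$, let $\cA$ be the right order of $\cJ$, and put
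$\cL=\cJ^{-1}\cN\cJ$. Then
\[
\cR_n=\cN^n\cJ=\cJ\cL^n\qquad(n\gg0).
\]
The inclusion $\cR_m\cR_n\subseteq\cR_{m+n}$ gives $\cR_m\cJ\subseteq\cR_m$, so
$\cJ\subseteq\cA$. Likewise $\cR_mA_n\subseteq\cR_m\cL^n$ gives
$A_n\subseteq\HB^0(\cL^n)$.

Finally, let $v$ be closed and $i$ large. Lemma~\ref{lem:local}(a) says that
$\cC=\cA$ at $\sigma^iv$ and that $(\cR_i\cJ)_v=\cR_{i,v}$. Multiplying by
$\cR_i^{-1}$, we get $\cJ=\cC\cJ=\cA\cJ=\cA$ at $\sigma^iv$. The same follows for
any point that specializes to $v$. So $\Supp(\cA/\cJ)$ is $\sigma$-transient.
\end{proof}

\section{A projective model}
\label{sec4}

We keep the hypotheses and notation of \S\ref{sec3}, and now assume that $A$ is
strongly right noetherian. Our aim is the following result.

\begin{theorem}
\label{thm:model}
There is a smooth projective model $X$ of $K$ on which $\sigma$ is a wild
automorphism. The order $\cA$ and the lattice $\cL$ descend to an Azumaya algebra
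and a $\sigma$-ample invertible bimodule on $X$. The set $\Supp(\cA/\cJ)$ is the
preimage of a $\sigma$-transient closed subset $Z\subset X$.
\end{theorem}

We use the generic flatness theorem of Artin, Small and Zhang
\cite[Theorem 0.1]{ASZ}: if $S$ is a finitely generated commutative domain over
$k$, then a finitely generated right $A\otimes S$-module becomes flat over $S$
after inverting one nonzero element of $S$. Part (b) of the next lemma is a form
of the boundedness of Hilbert schemes proved in \cite{AZ2}.

\begin{lemma}
\label{lem:flat}
\begin{enumerate}
\item The field factors of $K$ are finitely generated over $k$.
\item There is a normal projective model $X'$ of $K$ on which $\cO_{X'}A_n$ is
locally free for every $n$.
\item The classes $[\cO_{X'}A_n]\in N^1(X')$ grow subexponentially.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat one field factor $F$ of $K$ at a time.

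(a) The kernel of $F\otimes A\to FA\subset Q$ is a finitely generated right
ideal, so it is defined over a finitely generated subfield $F_0$. Elements of $A$
whose images in $FA$ are dependent over $F$ thus have images dependent over
$F_0$. Any $f\in F$ satisfies $fc=a$ with $a,c\in A$ and $c$ regular. Hence
$f\in F_0$.

(b) Put $h(n)=\dim_FFA_n$, and let $v$ be a closed point. The kernel $I_v$ of
$A\to\cO_vA/\mathfrak m_vA$ is generated in degrees at most $m$, say. Choose a
projective model $Y$ on which $\cO_YA_n$ is locally free for $n\leq m$, by taking
the graph of the corresponding maps to Grassmannians. Let $\Spec S$ be an affine
neighbourhood of the centre $y$ of $v$. Let $N$ be the quotient of $S\otimes A$
by the right ideal generated by the kernels of $S\otimes A_n\to Q_n$ for
$n\leq m$.

The fibre of $N$ at $y$ is $A/I_v$, which has Hilbert function $h$. Since $N$
maps onto $SA$, every fibre has Hilbert function at least $h$. So the set where
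the Hilbert function equals $h$ is stable under generization. It is
constructible, by generic flatness and noetherian induction, and hence it is
open. On this open set each $N_n$ is locally free and equal to $\cO_YA_n$.
Finitely many such open sets, on various models, have preimages covering $\fX$.
Take $X'$ dominating these models.

(c) Let $C\to X'$ be a smooth projective curve, and let $\mc I_n$ be the kernel
of $\cO_C\otimes A_n\to(\cO_{X'}A_n)|_C$. At the generic point of $C$ the right
ideal $\bigoplus\mc I_n$ is generated in degrees at most $m$, say. Choose an
effective divisor $E$ on $C$ such that $\mc I_n(E)$ is globally generated for
$n\leq m$. Then every $\mc I_n(E)$ is generically generated by its sections, and
so has nonnegative degree. Therefore
\[
[\cO_{X'}A_n]\cdot C=-\deg\mc I_n\leq\deg E\cdot\dim A_n.
\]
Our classes are nef, and the degree on a complete intersection of ample divisors
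bounds the norm of a nef class. Since $A$ has subexponential growth, (c)
follows.
\end{proof}

Let $N^1(\fX)$ be the union of the real spaces $N^1$ of all projective models;
$\sigma^*$ acts bijectively on it. By Lemma~\ref{lem:lattice}(b) the classes
$L_n=[\cL^n]$ satisfy $L_{m+n}=L_m+\sigma^{m*}L_n$. The determinant of the
inclusion $\cJ\subseteq\cA$ defines an effective Cartier divisor $D$, with
support $\Supp(\cA/\cJ)$. Put $D_i=\sigma^{i*}D$.

Choose $n_0\geq1$ such that, for $n\geq n_0$, we have $\cR_n=\cJ\cL^n$ and the map
to a Grassmannian defined by $\cO\otimes A_n\to\cR_n$ is birational onto its
image on each component. The second condition can be met because generators of
$K$ have the form $a_hc^{-1}$ with $a_h,c\in A_n$, for every large $n$. So for
$n\geq n_0$ the class
\[
P_n=[\cR_n]=L_n-D
\]
is that of a big, globally generated line bundle.

Let $\Lambda$ be the span of the classes $\sigma^{n*}L_1=P_{n+1}-P_n$, $n\geq n_0$.
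It lies in $N^1(X')$, so it has finite dimension $\delta$. As
$\sigma^*\Lambda\subseteq\Lambda$, equality holds, and $\Lambda$ contains
$\sigma^{n*}L_1$ for all $n\in\mathbb Z$. The eigenvalues of $\sigma^*$ on
$\Lambda$ are nonzero algebraic integers, because the integral span of our
classes is finitely generated and is mapped into itself. By
Lemma~\ref{lem:flat}(c) they have absolute value at most $1$. By Kronecker's
theorem we can fix $r\geq1$ such that $\sigma^{r*}$ is unipotent on $\Lambda$.

For a curve $C$ on a model dominating $X'$, the function
$p_C(x)=L_{rx}\cdot C$ is thus a polynomial of degree at most $\delta$ with
$p_C(0)=0$. Put $\|C\|=\max_{0\leq x\leq\delta}|p_C(x)|$. For each fixed $x$,
$|p_C(x)|$ is at most a constant times $\|C\|$. Call $C$ \emph{null} if
$\Lambda\cdot C=0$. This notion is invariant under $\sigma$.

\begin{lemma}
\label{lem:null}
\begin{enumerate}
\item $C$ is null if and only if $\|C\|=0$.
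\item There are $c>0$ and $n_1$ such that $L_{rn}\cdot C\geq cn\|C\|$ for all $C$
and all $n\geq n_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w\in\fX$ over the generic point of $C$, and call $i$ \emph{good} if
$w\notin D_i$. If $i$ is good, then on any higher model carrying $D_i$ there is a
curve mapping onto $C$ and not contained in $D_i$. Since
$L_j-L_i=\sigma^{i*}P_{j-i}+D_i$, we get
\[
L_j\cdot C\geq L_i\cdot C\qquad\text{if $i$ is good and }j\geq i+n_0.
\]

(a) All large $i$ are good, because $D$ is $\sigma$-transient. If $p_C=0$, then
comparison with smaller and larger multiples of $r$ shows that $L_i\cdot C=0$ for
all large $i$. Hence $C$ is null. The converse is clear.

(b) By transience and quasi-compactness there is $N$ such that
\begin{equation}
D_0\cap D_r\cap\dots\cap D_{rN}=\emptyset.\tag{$**$}
\end{equation}
So among any $N+1$ consecutive multiples of $r$, one is good. For large $n$ we
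can therefore choose integers $0\leq x_0<\dots<x_s=n$, with $x_0\leq N$ and with
gaps between $n_0$ and $2n_0+N$, such that $rx_a$ is good for $a<s$. Then
$p_C(x_0)\leq\dots\leq p_C(x_s)$.

Put $\omega=\max_{[0,n]}|p_C|$. By Markov's inequality $|p_C'|=O(\omega/n)$ on
$[0,n]$, with a constant independent of $C$. As $p_C(0)=0$, both $p_C(x_0)$ and
$\|C\|$ are $O(\omega/n)$. Every point of $[0,n]$ is within bounded distance of
some $x_a$, so on this interval
\[
-O(\omega/n)\leq p_C\leq p_C(n)+O(\omega/n).
\]
For $n$ beyond a bound independent of $C$ this forces $p_C(n)\geq\omega/2$, and
(b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We construct $X$ by contracting the null curves. Throughout, $X'$ may be replaced
by any higher normal projective model, so we assume that the finitely many
divisors and lattices under consideration are defined on it.

\smallskip
\emph{Step 1: a contraction away from $D$.}
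Fix a large multiple $m$ of $r$. Let $\psi\colon X'\to Y$ be the birational
contraction onto a normal projective variety defined by $\det\cR_m$. We claim
that a curve $C\not\subset D$ is contracted by $\psi$ if and only if it is null,
and that it is then disjoint from $D$.

If $C$ is null, then $0\leq P_m\cdot C=-D\cdot C\leq0$, so $C$ is contracted and
misses $D$. Conversely, suppose that $P_m\cdot C=0$. Since $P_{rn_0}$ is nef,
\[
L_m\cdot C=D\cdot C\leq L_{rn_0}\cdot C\leq c'\|C\|,
\]
with $c'$ independent of $m$ and $C$. For $m$ large, Lemma~\ref{lem:null} shows
that $C$ is null.

\smallskip
\emph{Step 2: gluing.}
Call two closed points of $X'$ equivalent if they are joined by a chain of null
curves. For $i\in\{0,r,\dots,rN\}$, let $\psi_i\colon X'\to Y_i$ be the
contraction defined by $\sigma^{i*}\det\cR_m$, and put $U_i=X'\setminus D_i$. The
fibres of $\psi_i$ are connected. So by Step 1, the equivalence class of a point
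$x\in U_i$ is the fibre of $\psi_i$ through $x$, and it lies in $U_i$. By $(**)$
the $U_i$ cover $X'$.

It follows that the quotient space $X$, with the direct image of $\cO_{X'}$, is a
normal scheme covered by the open subsets $\psi_i(U_i)\subseteq Y_i$. The morphism
$X'\to X$ is proper and birational. The equivalence relation is closed in each
$U_i\times X'$, hence in $X'\times X'$, so $X$ is separated and complete. The
morphism $X'\to X$ contracts exactly the null curves, and this remains true for
higher models $X'$. This property characterizes $X$, so $\sigma$ is an
automorphism of $X$.

Since $\sigma$ is wild on $\fX$, it is wild on $X$. In particular the singular
locus of $X$ is empty. The support of $D$ is the preimage of a closed set
$Z\subset X$, which is $\sigma$-transient.

\smallskip
\emph{Step 3: descent of $\cA$ and $\cL$.}
Put $j=rN+n_0$. On $U_i$ the bundles $\cF=\sigma^{i*}\cR_{j-i}$ and
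$\cF'=\sigma^{i*}\cR_{j+1-i}$ are globally generated and have degree zero on
contracted curves. Their maps to Grassmannians therefore factor through
$\psi_i(U_i)$, and so they descend. Right multiplication makes $\sigma^{j*}\cA$ and
$\sigma^{j*}\cL$ subbundles of $\mc Hom(\cF,\cF)$ and $\mc Hom(\cF,\cF')$. These
subbundles have degree zero on null curves, so they descend for the same reason.
The descended sheaves are direct images, and hence glue on $X$. Applying
$\sigma^{-j}$, we see that $\cA$ and $\cL$ descend to vector bundles on $X$. That
they are an Azumaya algebra and an invertible bimodule can be checked on fibres,
which have not changed.

\smallskip
\emph{Step 4: ampleness.}
Let $C\subset X$ be a curve and $x\in C$. Choose $i\in\{0,r,\dots,rN\}$ with
$x\in\psi_i(U_i)$. The inclusion
$\sigma^{i*}\det\cR_m\subseteq\sigma^{i*}\det\cL^m$ is an equality on $U_i$, and the
smaller sheaf is pulled back from an ample sheaf on $Y_i$. So the sections of a
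fixed power of $\sigma^{i*}\det\cL^m$ embed $\psi_i(U_i)$. With
Lemma~\ref{lem:null}(b) this gives
\[
\operatorname{mult}_xC\leq c_1(L_{i+m}-L_i)\cdot C\leq c_2\|C\|
\leq c_3L_{rn_1}\cdot C,
\]
where the constants do not depend on $C$ or $x$. (The inequalities for $\|C\|$
pass from $X'$ to $X$ on choosing a curve that maps onto $C$.) By Seshadri's
criterion, which holds on complete schemes \cite[Theorem I.7.1]{Ha}, $L_{rn_1}$ is
ample. Thus $X$ is projective.

The orbit of this ample class under $\sigma^*$ grows polynomially, and hence so
does the orbit of every class. By Kronecker's theorem $\sigma^*$ is
quasi-unipotent on $N^1(X)$. Keeler's criterion now shows that $\cL$ is
$\sigma$-ample.
\end{proof}

\section{The classification}
\label{sec5}

It remains to show that $A_n$ is a complete space of sections. As in \cite{RZ},
the idea is to prove that $B$ is a finite $A$-module and then to study the
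conductor.

\begin{theorem}
\label{thm:structure}
Let $A$ be projectively simple and strongly right noetherian, with a fat point.
Then $A$ has the form in Theorem~\ref{thm:main}(b). If $A$ is also strongly left
noetherian, we may take $\cJ$ locally free and $Z$ $\sigma^{-1}$-transient. If $A$
satisfies $(*)$, we may take $\eps=1$, and then $B\subset Q$ is a finitely
generated right $A$-module.
\end{theorem}

\begin{proof}
Assume $(*)$ first. Take $(X,\cA,\cL,\sigma)$ and $Z$ from
Theorem~\ref{thm:model}, so that $A\subseteq B\subset Q$. For $i\geq n_0$, the
space $A_i$ generates $\cL^i$ away from $Z$. So the left ideal $\cL^{-i}A_i$ equals
$\cA$ away from $\sigma^i(Z)$. By wildness, finitely many of the sets
$\sigma^i(Z)$, $i\geq n_0$, have empty intersection. Summing over these $i$, we get
a surjection of left modules $\bigoplus_i\cL^{-i}\otimes_kA_i\to\cA$. By
Proposition~\ref{prop:ample}(a), $B_n=\sum_iB_{n-i}A_i$ for $n\gg0$. Thus
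$B=\sum_{h=1}^sb_hA$ for some homogeneous $b_h$.

Consider the graded two-sided ideal
\[
\{a\in A:aB\subseteq A\}=\{a\in A:ab_h\in A\text{ for all }h\}.
\]
Suppose that it is zero. Then $a\mapsto(ab_h)_h$ embeds $A$ in a sum of $s$ shifts
of $B/A$. On the other hand, there is a regular homogeneous $c$ with $b_hc\in A$
for all $h$, so $B/A$ is a quotient of a sum of $s$ shifts of $A/cA$. For
$f(n)=\dim A_{\leq n}$ and a suitable constant $\ell$, these two facts give
\[
f(n)\leq s^2\bigl(f(n+\ell)-f(n-\ell)\bigr).
\]
Then $f(n+\ell)\geq(1+s^{-2})f(n-\ell)$, contradicting subexponential growth.

So the ideal is nonzero, and it contains some $A_{\geq m}$. Hence $A_{\geq m}$ is a
right ideal of $B$. By Proposition~\ref{prop:ample}(b) there is a right ideal
$\cJ_X$ of $\cA$ on $X$ with $A_n=\HB^0(\cJ_X\cL^n)$ for $n\gg0$. By
Proposition~\ref{prop:ample}(a) we have $\cO_XA_n=\cJ_X\cL^n$ for $n\gg0$. So
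$\cJ_X$ generates $\cJ$ on $\fX$, and $\Supp(\cA/\cJ_X)=Z$.

Suppose that $A$ is also strongly left noetherian. It has a left fat point by
Proposition~\ref{prop:PI}, so everything above applies on the left, with the data
$\cC,\cN,\cJ$ from the proof of Theorem~\ref{thm:ZR}. The resulting model is again
$X$: an equivariant birational map between varieties with wild automorphisms has
invariant, hence empty, indeterminacy locus. Thus for $n\gg0$,
\[
\cJ_X\cL^n=\cO_XA_n=\cN^n\cJ'_X
\]
for a left ideal $\cJ'_X$ of $\cC$ on $X$. Let $Y$ and $Y'$ be the loci where
$\cJ_X$ and $\cJ'_X$ are not locally free. Then $Y=\sigma^{-n}(Y')$ for all large
$n$. So $Y$ is invariant, and therefore empty. Moreover
$\Supp(\cC/\cJ)=\Supp(\cA/\cJ)$, and this set is $\sigma^{-1}$-transient by the
left-hand version of Theorem~\ref{thm:ZR}.

In general, apply what we have proved to the algebra $A'$ of
Lemma~\ref{lem:matrix}. Then $\eps\in A'_0\subseteq B_0$, and
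$\eps A'_n\subseteq A'_n$ shows that $\eps\cJ_X$ is a direct summand of $\cJ_X$.
The right ideal $\eps\cJ_X\subseteq\eps\cA$ has the required properties.
\end{proof}

Together with Proposition~\ref{prop:converse}, this proves
Theorem~\ref{thm:main}. Part (c) of the next corollary recovers
\cite[Theorem 0.4]{RRZ}, with a one-sided hypothesis.

\begin{corollary}
\label{cor:final}
Let $A$ be projectively simple and strongly right noetherian, with a fat point.
\begin{enumerate}
\item $\GKdim A$ is an integer.
\item If $A$ is a domain with a point module, we may take $\eps=1$ and
$\cA=\cO_X$.
\item If $A$ is connected, is generated in degree $1$ and has a point module, we
may take $\eps=1$ and $\cJ=\cA=\cO_X$.
\item If $A$ is noetherian and satisfies the condition $\chi_1$ of \cite{AZ1} on
the left, then $A$ equals $\eps B\eps$ in large degree.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Lemma~\ref{lem:matrix} we may assume $(*)$. Then $B$ is a finite
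$A$-module, and Proposition~\ref{prop:ample}(c) applies.

(b) Here $A_1\neq0$, so $(*)$ holds, and $e=1$ by Lemma~\ref{lem:lower}(a).

(c) Proposition~\ref{prop:PI} with $b=1$ shows that the shifts $d_1,\dots,d_r$ of
\S\ref{sec1} are distinct modulo $\deg u$. Since $Q_1^n\supseteq A_n\neq0$ for all
$n$, every residue occurs. So $(*)$ holds, and again $e=1$. Now $A_{2n}=A_nA_n$
gives $\cJ=\cJ\cdot\sigma^{n*}\cJ$, and $\cJ=\cO_X$ by Nakayama's lemma.

(d) For large $m$ we have $A_{\geq m}\,\eps B\eps\subseteq A$. So right
multiplication embeds $\eps B\eps/A$ in the group $\Ext^1(A/A_{\geq m},A)$ of left
module extensions, which is finite-dimensional by $\chi_1$.
\end{proof}

\begin{remark}
\label{rem:dml}
Let $k$ have characteristic zero, let $\sigma$ be wild, and let $Z$ be closed and
nowhere dense. By the dynamical Mordell--Lang theorem for \'etale maps
\cite{BGT}, the set $\{n\geq0:\sigma^nx\in Z\}$ is finite or contains an infinite
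arithmetic progression. In the second case $Z$ would contain a nonempty periodic
closed subset, contrary to wildness. So $Z$ is transient for both $\sigma$ and
$\sigma^{-1}$. In characteristic zero, therefore, every right ideal
$\cJ\subseteq\eps\cA$ of full rank is allowed in Theorem~\ref{thm:main}.
\end{remark}

We finish by showing that each new ingredient is needed. The idempotent already
appears for $k[x]$ with $\deg x=2$, where $X$ consists of two points exchanged by
$\sigma$.

\begin{example}
Let $X$ be an abelian variety of positive dimension, $\sigma$ a wild translation,
$\cL$ an ample line bundle and $\cJ$ the ideal of a point. By
Theorem~\ref{thm:main}, the idealizer $k\oplus\bigoplus_{n\geq1}\HB^0(\cJ\cL^n)$ of
\cite{AS1,Ro,Si1} is a strongly right noetherian projectively simple domain. If
$\dim X=1$, it is strongly noetherian on both sides. The proof of
Corollary~\ref{cor:final}(d) shows that it fails $\chi_1$ on the left. So by
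\cite[Theorem 4.5]{AZ1} it is not equal in large degree to the twisted ring of a
$\sigma$-ample sheaf.
\end{example}

\begin{example}
Let $k=\mathbb C$, let $p$ be a prime, and let $X=E_1\times E_2$ be a product of
non-isogenous elliptic curves. Let $\mc P_i$ be the pullback of a line bundle of
order $p$ on $E_i$, and form the cyclic Azumaya algebra
\[
\cA=\bigoplus_{0\leq a,b<p}\mc P_1^a\otimes\mc P_2^b,
\]
in which sections of $\mc P_1$ and $\mc P_2$ commute up to a primitive $p$th root
of unity. Its class in $\HB^2(X,\mathbb Z/p)$ is a nonzero element of the mixed
K\"unneth component. The N\'eron--Severi group is generated by the two fibres, so
the Brauer class of $\cA$ is nonzero, and its generic fibre is a division algebra.

Let $\sigma$ be translation by a point that generates a Zariski dense subgroup.
Then $\sigma$ is wild and $\sigma^*\cA\cong\cA$. For an ample line bundle $H$, the
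bimodule $\cL=\cA\otimes H^3$ is $\sigma$-ample. So $B(X,\cA,\cL,\sigma)$ is a
connected, strongly noetherian, projectively simple domain of GK-dimension $3$.
It is generated in degree $1$, by the surjectivity of multiplication maps on
abelian varieties \cite[Proposition 7.3.4]{BL}. By Lemma~\ref{lem:lower}(a), each
of its fat points satisfies $\limsup\dim M_n\geq p$. Thus it satisfies hypotheses
(i) and (ii) of the introduction but has no point module.
\end{example}

\end{document}
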